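# White noise is the most favorable noise for high-dimensional PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of Principal Component Analysis (PCA) is often predicted by inserting the average noise variance into the formulas for white noise. Hong, Balzano and Fessler proved that this prediction is optimistic when the noise is spherical within each sample and has finitely many variance levels. This paper removes that structure. For a randomly oriented subspace, we show that white noise gives the best asymptotic recovery of the subspace, amplitudes and coefficients among independent noise vectors with arbitrary distributions and covariances. We assume only a Lindeberg condition and a diverging effective rank, and neither can be dropped. The same conclusion holds for Gaussian noise correlated across both features and samples. The bounds apply on both sides of the phase transition and include a penalty of optimal order for heteroscedasticity. We also determine when they are attained. The main tool is a differential inequality for limiting noise spectra, in which equality characterizes the Marchenko–Pastur law.

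## 1. Introduction

Principal Component Analysis (PCA) estimates a low-dimensional signal from the leading singular vectors of a data matrix. In high dimensions its error depends on the whole noise spectrum, while a practitioner may know only the average noise variance. This paper determines the best performance compatible with that single number.

For samples forming the columns of $Y\in\mathbb C^{d\times n}$, the PCA amplitudes $\hat\theta_1\ge\hat\theta_2\ge\cdots$ are the singular values of $Y/\sqrt n$. The principal components $\hat u_i$ and normalized scores $\hat v_i$ are the corresponding unit left and right singular vectors.

### 1.1. Noise beyond the spherical model

Data merged from several instruments can have a different noise covariance in every sample. Count data have noise that is non-Gaussian and varies from entry to entry, and time series have noise that is correlated across samples. Such models rarely have explicit limiting spectra, so it is unclear whether some arrangement of the noise might help PCA.

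### 1.2. Contributions of this paper

We show that no arrangement helps, provided the samples are independent or the noise is Gaussian, and the noise is not concentrated in a few directions or rare events. PCA does no better than under white noise whose variance is the average variance *plus a penalty for heteroscedasticity*. In particular, no such noise lowers the recovery threshold. The white-noise performance can be attained only if the noise power is asymptotically balanced over both features and samples.

For independent samples we do not assume independent entries, fourth moments, bounded covariances, concentration of quadratic forms, a limiting spectrum or a regular spectral edge.

### 1.3. Relationship to previous works

The closest result is Theorem 2 of Hong, Balzano and Fessler [11]. It treats noise covariances $\eta_j^2I$ with finitely many values of $\eta_j$, for components above the phase transition. Its proof applies convexity to explicit rational formulas, which have no counterpart in our setting. Later work gives exact limits for weighted PCA [12] and for separable noise [8, 20].

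Several papers show that whitening or equalizing the noise strengthens a generic signal [13, 15, 16], with [13] allowing general variance profiles. They compare data before and after a transformation, whereas we bound the performance on the original data. Under additional assumptions, balanced noise is known to reproduce the white-noise spectrum [14] and phase transition [4]. To our knowledge, it has not been shown that this behavior is extremal, even for independent Gaussian entries with a general variance profile. The erasure Welch bound [10] is an extremal statement of a similar kind for low-order spectral moments of random subframes.

Our proof uses several existing ideas:

- The expressions for recovery in terms of the noise spectrum are due to Benaych-Georges and Nadakuditi [6].
- We rederive them through spectral measures, as in Noiry [17], to allow for noise outliers and discontinuous transitions [7].
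- Our effective noise variance is the rectangular $R$-transform of [5] divided by its argument.
- We use standard leave-one-out [1] and Gaussian [3, 9] resolvent calculations.

Leave-one-out arguments usually assume that quadratic forms concentrate [2, 19]. Here the concentration we need follows from boundedness of the limiting spectrum.

### 1.4. Organization of the paper

Section 2 gives the model and results, and Section 3 examines the assumptions. Sections 4–6 contain the proofs. Section 7 lists remaining questions.

## 2. Main results

### 2.1. Model for general noise

Let $n/d\to c\in(0,\infty)$, and consider real or complex data
$$Y=U\Theta Z^*+W.$$
The rank $k$ and the amplitudes $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_k)$ are fixed, with $\theta_1\ge\dots\ge\theta_k>0$. The following three matrices are independent:

- $U=(u_1,\dots,u_k)$ is uniformly distributed among real, or among complex, $d\times k$ matrices with orthonormal columns.
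- $Z$ is $n\times k$ with iid entries from a fixed law with mean zero and variance one. We set $V=(v_1,\dots,v_k)=Z/\sqrt n$.
- $W=(w_1,\dots,w_n)$ has average variance $\mathrm E\|W\|_F^2/(nd)\to\bar\sigma^2\in(0,\infty)$.

We retain $K\ge k$ components, $\hat U=(\hat u_1,\dots,\hat u_K)$ and $\hat V=(\hat v_1,\dots,\hat v_K)$. The usual choice is $K=k$, but $K$ may grow with $n$. The noise satisfies one of two conditions, each of which implies $K=o(n)$.

**(I) Independent samples.** The $w_j$ are independent. With $\Sigma_j=\mathrm Ew_jw_j^*$, for every $\varepsilon>0$,
$$\frac{\sum_j\operatorname{tr}\Sigma_j}{K\sum_j\|\Sigma_j\|}\to\infty,\qquad \frac1{nd}\sum_j\mathrm E\Big[\|w_j\|^2\,\mathbf 1\{\|w_j\|^2>\varepsilon nd/K\}\Big]\to0. \tag{1}$$

**(G) Correlated Gaussian noise.** The real and imaginary parts of all entries of $W$ form a centered Gaussian vector whose covariance matrix has operator norm $o(n/K)$.

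**Remark 1.** For fixed $K$, the first part of (1) says that the *effective rank* $\sum_j\operatorname{tr}\Sigma_j/\sum_j\|\Sigma_j\|$ diverges, however slowly. The second part is Lindeberg's condition. The model of [11] satisfies (I). Its subspace is deterministic, but its noise is unitarily invariant, so an independent uniform rotation puts it in our form.

To measure heteroscedasticity, let $\phi(x)=\min\{(x-\bar\sigma^2)^2,\bar\sigma^4\}$ and
$$h_n=\frac1d\operatorname{tr}\phi\Big(\frac{\mathrm EWW^*}{n}\Big)+
\begin{cases}
n^{-1}\sum_j\mathrm E\,\phi(\|w_j\|^2/d)&\text{under (I)},\\[2pt]
n^{-1}\operatorname{tr}\phi(\mathrm EW^*W/d)&\text{under (G)}.
\end{cases}$$
The first term measures imbalance across features, and the second measures imbalance across samples.

### 2.2. White noise as a benchmark

For $s\ge0$, define
$$a(s)=\begin{cases}(1+s)(1+s/c),&s\le\sqrt c,\\ s(1+1/\sqrt c)^2,&s>\sqrt c,\end{cases}\qquad
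r_u(s)=\frac{(c-s^2)_+}{c+s},\qquad r_v(s)=\frac{(c-s^2)_+}{c(1+s)}.$$
Under white Gaussian noise of variance $s\theta^2$, a component of amplitude $\theta$ has limiting squared PCA amplitude $\theta^2a(s)$, subspace recovery $r_u(s)$ and coefficient recovery $r_v(s)$ [6, 18]. All three functions are continuous. The function $a$ is strictly increasing, and $r_u,r_v$ are strictly decreasing on $[0,\sqrt c]$.

### 2.3. Optimality of white noise

**Theorem 1 (Bounds on recovery).** *There is $\kappa>0$, depending only on $c$, with the following property. Assume (I) or (G), and put*
$$s_i=\frac1{\theta_i^2}\Big(\bar\sigma^2+\frac{\kappa h_n}{\theta_i^2+\bar\sigma^2}\Big).$$
*Then for every $\varepsilon>0$, with probability tending to one,*
$$\hat\theta_i^2\ge\theta_i^2a(s_i)-\varepsilon\qquad(1\le i\le k), \tag{2}$$
$$U^*\hat U\hat U^*U\preceq\operatorname{diag}\{r_u(s_i)\}+\varepsilon I,\qquad
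V^*\hat V\hat V^*V\preceq\operatorname{diag}\{r_v(s_i)\}+\varepsilon I. \tag{3}$$

Dropping the penalty and taking the principal block with amplitudes equal to $\theta_i$ gives
$$|\langle\hat u_i,\operatorname{Span}\{u_j:\theta_j=\theta_i\}\rangle|^2\le\frac{(c-\bar\sigma^4/\theta_i^4)_+}{c+\bar\sigma^2/\theta_i^2}+o_P(1),$$
and likewise for the scores. This extends the bounds of [11] to every noise satisfying (I) or (G). If $c\theta_i^4\le\bar\sigma^4$, then $u_i$ is asymptotically orthogonal to the span of all $K$ retained components.

**Theorem 2 (Equality).** *Assume (I) or (G), and suppose $s=\bar\sigma^2/\theta_i^2<\sqrt c$.*

a) *If any one of*
$$\hat\theta_i^2\to\theta_i^2a(s),\qquad\|\hat U^*u_i\|^2\to r_u(s),\qquad\|\hat V^*v_i\|^2\to r_v(s)$$
*holds in probability, then $h_n\to0$.*

b) *Suppose $h_n\to0$ and, for some $\varepsilon>0$, $\hat\theta_{K+1}^2\le\theta_i^2a(s)-\varepsilon$ with probability tending to one. Then the last two limits hold.*

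The extra condition in b) says that noise outliers have not pushed the signal out of the retained components. Some such condition is needed, since one very noisy sample can do this while changing $h_n$ by only $o(1)$.

### 2.4. A differential inequality for the noise spectrum

For a probability measure $\mu$ on $[0,\infty)$ and $\lambda$ outside its support, let
$$m(\lambda)=\int\frac{t\,d\mu(t)}{\lambda-t},\qquad \xi(\lambda)=-\lambda m'(\lambda),\qquad \Delta=(c-m^2)\xi-m(1+m)(c+m).$$

**Theorem 3.** *Assume (I) or (G), and let $h_n\to h$. Suppose the eigenvalue distribution of $WW^*/n$ converges weakly in probability to a nonrandom $\mu$ with mean $\bar\sigma^2$ and $b=\max\operatorname{supp}\mu<\infty$. Then*
$$\Delta(\lambda)\ge0\qquad\text{for all }\lambda>b.$$
*Moreover, there are $\Lambda\ge20$ and $\kappa_1>0$, depending only on $c$, such that for $\lambda\ge\Lambda b$ we have $\Delta(\lambda)\ge\kappa_1h/\lambda^2$, and $\Delta(\lambda)=0$ if $h=0$.*

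By (9) below, $\Delta\equiv0$ is equivalent to the Marchenko–Pastur equation $\lambda m=\bar\sigma^2(1+m)(1+m/c)$.

## 3. Impact of the assumptions

### 3.1. Impact of the effective rank

Theorem 1 fails for every fixed integer effective rank $r$, even when $K=k=1$. Take $n=d$ divisible by $r$, and let $W/\sqrt n$ be block diagonal with $r\times r$ blocks of independent symmetric entries $\pm r^{-1/2}$. Then $\bar\sigma^2=1$, Lindeberg's condition holds, and $\|WW^*/n\|\le r$. The limiting spectrum has second moment $\mu_2=2-1/r$.

For small $s=\theta_1^{-2}$, exactly one eigenvalue of $YY^*/n$ exceeds $r$. Lemma 1 below, which needs only a limiting spectrum, shows that the recovery tends to $(1+m)^2/(1+m+2\xi)$, evaluated where $s\lambda=(1+m)^2$. At this point,
$$m=s+(\mu_2-2)s^2+O(s^3),\qquad \xi=s+(2\mu_2-2)s^2+O(s^3).$$
The recovery is therefore $1-s+3s^2/r+O(s^3)$, which exceeds $r_u(s)=1-s$.

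The dependence on $K$ is also sharp. For $K>k$, put iid Gaussian noise of variance $d/(K-k)$ on $K-k$ features and none on the others. The effective rank is then of order $K$, and the covariance norm is of order $n/K$. The retained components span the column space of $Y$, so the subspace is recovered exactly with probability tending to one.

### 3.2. Impact of dependence, tails and orientation

Uncorrelated entries do not suffice. If $n=d$ and $W/\sqrt n$ is a uniform orthogonal matrix, then the entries of $W$ are uncorrelated with variance one. The preceding calculation with $\mu_2=1$ shows that PCA beats the white-noise benchmark.

Lindeberg's condition cannot be removed. Let $w_j$ be $n$ times a standard Gaussian vector with probability $n^{-2}$, and zero otherwise. Then $\Sigma_j=I$, but $W=0$ with probability tending to one.

Finally, the noise must not be aligned with the subspace. With Gaussian coefficients and noise, taking $\Sigma_j=I+u_1u_1^*$ has the same effect as increasing $\theta_1^2$ by one.

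### 3.3. Size of the penalty

Take spherical Gaussian noise with variances $\bar\sigma^2\pm e$ in equal proportions, so that $h_n\to e^2$. The recovery formula in Theorem 1 of [11] is a smooth symmetric function of the two variances divided by $\theta_i^2$, near each point $(s,s)$ with $s<\sqrt c$. It therefore differs from $r_u(s)$ by $O(e^2/\theta_i^4)$. Since $\theta_i^2+\bar\sigma^2$ is comparable to $\theta_i^2$ in this range, the penalty in Theorem 1 has the optimal order.

## 4. Proof of Theorem 1

This section assumes Theorem 3, whose proof in Section 6 does not depend on Theorems 1 and 2. Write
$$X=(x_1,\dots,x_n)=W/\sqrt n,\qquad A=XX^*,\qquad \tilde Y=X+U\Theta V^*,\qquad H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},$$
and let $\mu_n$ be the eigenvalue distribution of $A$. Limits of random quantities are in probability. Under (G), diagonalizing the covariance gives
$$H=\sum_l g_lH_l,\qquad \operatorname{tr}H_lH_{l'}=0\quad(l\ne l'),\qquad \varepsilon_n:=\max_l\|H_l\|_F^2=o(1/K), \tag{4}$$
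with independent real standard Gaussians $g_l$ and deterministic Hermitian matrices $H_l$.

### 4.1. Pass to a limiting spectrum

The measures $\mathrm E\mu_n$ are tight because their means are bounded. The Stieltjes transform of $\mu_n$ also has vanishing variance:

- Under (I), deleting a column changes $\operatorname{tr}(\zeta-A)^{-1}$ by at most $1/\operatorname{Im}\zeta$, so the Efron–Stein inequality applies.
- Under (G), the Gaussian Poincaré inequality gives $\operatorname{Var}\operatorname{tr}(z-H)^{-1}\le\varepsilon_n(n+d)/(\operatorname{Im}z)^4$.

It suffices to prove the theorem along a further subsequence of any subsequence. We may thus assume that $\mu_n\to\mu$, with $\mu$ nonrandom, and that $h_n\to h$. By continuity, we may define $s_i$ using $h$.

Let $\|A\|_{(K)}$ be the sum of the $K$ largest eigenvalues of $A$. We claim that
$$d^{-1}\operatorname{tr}A\to\bar\sigma^2,\qquad d^{-1}\|A\|_{(K)}\to0. \tag{5}$$
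Under (I), form $A'$ from the columns with $\|x_j\|^2\le\varepsilon d/K$. By (1), $\mathrm E\operatorname{tr}(A-A')=o(d)$. Independence gives $\operatorname{Var}\operatorname{tr}A'=O(\varepsilon d^2/K)$ and
$$\mathrm E\|A'\|_F^2\le\big(\varepsilon d/K+\|\mathrm EA\|\big)\operatorname{tr}\mathrm EA=\{O(\varepsilon)+o(1)\}\,d^2/K.$$
Since $\|A\|_{(K)}\le\sqrt K\|A'\|_F+\operatorname{tr}(A-A')$, letting $\varepsilon\to0$ proves (5).

Under (G), equation (4) gives $\operatorname{Var}\operatorname{tr}A=O(\varepsilon_nd)$, and Bessel's inequality gives $\|\mathrm EH^2\|\le(n+d)\varepsilon_n$. By Wick's formula,
$$\mathrm E\|A\|_F^2\le\mathrm E\operatorname{tr}H^4\le3\operatorname{tr}(\mathrm EH^2)^2=o(d^2/K),$$
so (5) holds again.

### 4.2. Find the spectral measures of the signal

Let $D(\zeta)=\{1+m(\zeta)\}\{1+m(\zeta)/c\}/\zeta$.

**Lemma 1.** *There are probability measures $\nu_i,\tilde\nu_i$ such that, for $\operatorname{Im}\zeta>0$,*
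$$\int\frac{d\nu_i(t)}{\zeta-t}=\frac{1+m}{\zeta(1-\theta_i^2D)},\qquad \int\frac{d\tilde\nu_i(t)}{\zeta-t}=\frac{1+m/c}{\zeta(1-\theta_i^2D)}. \tag{6}$$
*If $t$ is not an atom of any of these measures, then*
$$U^*\mathbf 1_{[t,\infty)}(\tilde Y\tilde Y^*)U\to\operatorname{diag}\{\nu_i[t,\infty)\},\qquad V^*\mathbf 1_{[t,\infty)}(\tilde Y^*\tilde Y)V\to\operatorname{diag}\{\tilde\nu_i[t,\infty)\}. \tag{7}$$

*Proof.* Uniformly over deterministic contractions $B$ of the appropriate sizes,
$$U^*BU-d^{-1}(\operatorname{tr}B)I\to0,\qquad V^*BV-n^{-1}(\operatorname{tr}B)I\to0,\qquad U^*BV\to0.$$
These follow from second moment calculations, except for the terms $n^{-1}\sum_jB_{jj}(|Z_{ji}|^2-1)$. Those vanish by the weak law of large numbers with bounded weights.

Take $z^2=\zeta$ with $\operatorname{Im}z>0$, and set
$$Q=\operatorname{diag}(U,V),\quad T=\begin{pmatrix}0&\Theta\\\Theta&0\end{pmatrix},\quad N_0=Q^*(z-H)^{-1}Q,\quad N=Q^*(z-H-QTQ^*)^{-1}Q.$$
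Conditioning on $X$ gives $N_0\to N_\infty=z^{-1}\operatorname{diag}\{(1+m)I,(1+m/c)I\}$.

The resolvent identity gives $N=N_0+N_0TN$, and hence $(I-N_0T)(I+NT)=I$. As $N$ is bounded in probability, $I-N_\infty T$ is invertible and $N\to(I-N_\infty T)^{-1}N_\infty$.

The diagonal blocks of $N/z$ are $U^*(\zeta-\tilde Y\tilde Y^*)^{-1}U$ and $V^*(\zeta-\tilde Y^*\tilde Y)^{-1}V$. Their limits are diagonal matrices whose entries are the right sides of (6). These functions are limits of Stieltjes transforms and are asymptotic to $1/\zeta$ along the imaginary axis, so they are transforms of probability measures. The continuity theorem and polarization give (7). ∎

### 4.3. Dispose of noise whose power escapes

**Lemma 2.** *Either $\hat\theta_{K+1}\to\infty$, or $\mu$ has compact support and mean $\bar\sigma^2$.*

*Proof.* Suppose that $\Pr(\hat\theta_{K+1}^2\le t)\not\to0$ for some $t$. On this event, interlacing shows that at most $K+k\le2K$ eigenvalues of $A$ exceed $t$. Thus $\mu_n(t,\infty)\le2K/d$ and
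$$d^{-1}\operatorname{tr}A\le\int\min(x,t)\,d\mu_n(x)+2d^{-1}\|A\|_{(K)}.$$
The limits are nonrandom, so $\mu(t,\infty)=0$ and, by (5), $\bar\sigma^2\le\int x\,d\mu$. Fatou's lemma gives the reverse inequality. ∎

In the first case, (2) is immediate. Also, $\hat U\hat U^*\preceq\mathbf 1_{[t,\infty)}(\tilde Y\tilde Y^*)$ with probability tending to one for every $t$, and similarly for $\hat V$. Letting $t\to\infty$ in (7) shows that both recovery matrices tend to zero.

We now assume the second case, so Theorem 3 applies.

### 4.4. Introduce an effective noise variance

For $\lambda>b$, both $m$ and $\xi$ are positive, so $\Delta\ge0$ forces $m<\sqrt c$. It also gives $\xi\ge m(1+m)(c+m)/(c-m^2)$, whence
$$-\frac{\lambda D'}{D}=1+\frac{\xi}{1+m}+\frac{\xi}{c+m}\ge\frac{(1+m)(c+m)}{c-m^2}, \tag{8}$$
with equality when $\Delta=0$.

Define the *effective noise variance* $v(\lambda)=m/D=c\lambda m/\{(1+m)(c+m)\}$. Then
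$$v(\infty)=\bar\sigma^2,\qquad v'(\lambda)=-\frac{c\,\Delta(\lambda)}{(1+m)^2(c+m)^2}. \tag{9}$$
Thus $v$ is nonincreasing. Integrating over $[\Lambda\lambda,\infty)$, using Theorem 3 and $m<\sqrt c$, gives
$$v(\lambda)\ge v(\Lambda\lambda)\ge\bar\sigma^2+\kappa_2h/\lambda\qquad(\lambda>b),$$
where $\kappa_2>0$ depends only on $c$.

Choose $\Gamma$, depending only on $c$, such that $a(\sqrt c)\le\Gamma$ and $a(s)\le\Gamma(1+s)$ for all $s$. Set $\kappa=\min\{1,\kappa_2/(3\Gamma)\}$ and $\bar\rho_i=3\Gamma(\theta_i^2+\bar\sigma^2)$. Since $h\le2\bar\sigma^4$, we have $\theta_i^2s_i\le3\bar\sigma^2$. Therefore
$$\theta_i^2a(s_i)\le\bar\rho_i,\qquad v(\lambda)\ge\theta_i^2s_i\quad\text{for }b<\lambda<\bar\rho_i. \tag{10}$$

### 4.5. Bound the recoveries

On $(b,\infty)$, the function $D$ is a product of positive, decreasing, convex functions, so it is convex. It decreases strictly to zero. Let
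$$\rho_i=\inf\{\lambda>b:\theta_i^2D(\lambda)<1\}.$$
The transforms (6) extend to real analytic functions on $(b,\infty)\setminus\{\rho_i\}$. Hence the mass of $\nu_i$ in $[b,\infty)$ lies on $\{b,\rho_i\}$.

The mass at either point $x$ is the limit, as $\lambda\downarrow x$, of $\lambda-x$ times the transform. Since $m$ is bounded, this mass is zero unless $\theta_i^2D(x^+)=1$, which forces $x=\rho_i$. In that case, l'Hôpital's rule and (8) give
$$\nu_i[b,\infty)=\lim_{\lambda\downarrow\rho_i}\frac{1+m}{-\lambda D'/D}\le r_u\{m(\rho_i^+)\},\qquad
\tilde\nu_i[b,\infty)=\lim_{\lambda\downarrow\rho_i}\frac{1+m/c}{-\lambda D'/D}\le r_v\{m(\rho_i^+)\}. \tag{11}$$
This includes the critical case $\rho_i=b$. The equation $\theta_i^2D(\rho_i^+)=1$ also gives $\rho_i=\theta_i^2a\{m(\rho_i^+)\}\le\Gamma\theta_i^2<\bar\rho_i$. By (10), $m(\rho_i^+)=v(\rho_i^+)/\theta_i^2\ge s_i$. In every case, then,
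$$\nu_i[b,\infty)\le r_u(s_i),\qquad\tilde\nu_i[b,\infty)\le r_v(s_i).$$

The eigenvalue distribution of $\tilde Y\tilde Y^*$ also tends to $\mu$. Since $K=o(n)$,
$$\hat\theta_{K+1}^2\ge b-o_P(1). \tag{12}$$
For each $t<b$, the projections $\hat U\hat U^*$ and $\hat V\hat V^*$ are therefore dominated by the spectral projections in (7), with probability tending to one. Letting $t\uparrow b$ proves (3).

### 4.6. Bound the amplitudes

We first show that $\hat\theta_i^2\ge\rho_i-o_P(1)$. If $\rho_i=b$, this follows from (12). Otherwise each $\nu_j$ with $j\le i$ has an atom at $\rho_j\ge\rho_i$. For $t<\rho_i$, the first limit in (7) then has rank at least $i$, so at least $i$ eigenvalues are at least $t$ with probability tending to one.

If $\rho_i\ge\bar\rho_i$, then (10) proves (2). Otherwise take $\rho_i<\lambda<\bar\rho_i$. The function $\chi(x)=(1+x)(1+x/c)/x$ is strictly decreasing on $(0,\sqrt c]$, and $m=vD<\min(v/\theta_i^2,\sqrt c)$. Hence
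$$\lambda=v\chi(m)\ge v\chi\{\min(v/\theta_i^2,\sqrt c)\}=\theta_i^2a(v/\theta_i^2)\ge\theta_i^2a(s_i).$$
Letting $\lambda\downarrow\rho_i$ completes the proof. ∎

## 5. Proof of Theorem 2

Part a) follows from Theorem 1 and the strict monotonicity of $a$, $r_u$ and $r_v$.

For b), pass to a subsequence as in Section 4.1 and put $\rho=\theta_i^2a(s)=\bar\sigma^2\chi(s)$. The hypothesis excludes the first case of Lemma 2, and (12) gives $\rho>b$.

Theorem 3 gives $\Delta=0$ for large $\lambda$, and hence on all of $(b,\infty)$ by analyticity. Thus $v\equiv\bar\sigma^2$, and $\rho=\bar\sigma^2\chi\{m(\rho)\}$ implies $m(\rho)=s$. It follows that $\theta_i^2D(\rho)=1$ and that equality holds in (11). So $\nu_i$ and $\tilde\nu_i$ have atoms of masses $r_u(s)$ and $r_v(s)$ at $\rho$.

With probability tending to one, every eigenvalue above $\rho-\varepsilon$ is retained. Lemma 1 gives the required lower bounds, and Theorem 1 gives the matching upper bounds. ∎

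## 6. Proof of Theorem 3

After a truncation, we derive approximate resolvent identities and use them to express $\Delta$ through a positive quadratic form. Sections 6.2–6.5 treat (I), and Section 6.6 treats (G). We write $\|\cdot\|_1$ for the trace norm.

### 6.1. Truncate the noise

Because $\mu$ has mean $\bar\sigma^2$ and support in $[0,b]$,
$$\mathrm E\operatorname{tr}(A-b)_+=\mathrm E\operatorname{tr}A-d\,\mathrm E\!\int\min(x,b)\,d\mu_n=o(n). \tag{13}$$
Let $L=2b$, $C_j=\mathrm Ex_jx_j^*$ and $C=\sum_jC_j$. We reduce to the case where
$$\text{(I):}\quad\|x_j\|^2\le L,\quad\|C\|\le L,\quad\max_j\|C_j\|\le\varepsilon_n\to0;\qquad\qquad\text{(G):}\quad\|\mathrm EH^2\|\le L. \tag{14}$$
Each step below decreases the singular values of $X$ and so preserves (13).

Under (I), convexity gives $\sum_j(\|x_j\|^2-b)_+\le\operatorname{tr}(A-b)_+$. The expected number of columns with $\|x_j\|^2>L$ is therefore $o(n)$. Since $\sum_j\|C_j\|=o(n)$, there is $\varepsilon_n\to0$ such that only $o(n)$ indices have $\|C_j\|>\varepsilon_n$. Set the columns of both kinds to zero. The columns remain independent, and we never need them to be centered.

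Next, in both cases, Jensen's inequality and (13) give $\operatorname{tr}(C-b)_+=o(n)$. Project $X$ away from the $o(n)$ eigenvectors of $C$ with eigenvalue above $L$. Under (G), do the same on the right with $\mathrm EX^*X$. These projections do not increase the covariance norm, so a representation (4) remains available.

The resulting matrix $X^\circ$ differs from $X$ by expected rank $o(n)$, so it has the same limit $\mu$. Consequently $d^{-1}\mathrm E\|X^\circ\|_F^2\to\bar\sigma^2$. By Pythagoras' theorem,
$$\mathrm E\|X-X^\circ\|_F^2=\mathrm E\|X\|_F^2-\mathrm E\|X^\circ\|_F^2=o(n).$$
Thus $XX^*$ and $X^*X$ change by $o(n)$ in expected trace norm. As $\phi$ is Lipschitz, $h_n$ changes by $o(1)$. We replace $X$ by $X^\circ$.

### 6.2. Show that a bounded spectrum forces small inner products

The next lemma is a finite version of the classical fact that a bounded infinitely divisible random variable is constant.

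**Lemma 3.** *Uniformly over deterministic $d\times n$ matrices $\Psi=(\psi_1,\dots,\psi_n)$ with $\|\Psi\|\le1$,*
$$\sum_{i,j}\mathrm E|x_i^*\psi_j|^4=o(n).$$

*Proof.* For each $j$, the variables $\beta_{ij}=|x_i^*\psi_j|^2$ are independent. By (14), $\beta_{ij}\le L$, $\mathrm E\beta_{ij}\le\varepsilon_n$ and $\sum_i\mathrm E\beta_{ij}\le L$.

Fix $\delta>0$, and call $j$ *bad* if $\sum_i\mathrm E\beta_{ij}^2\ge\delta$. With $t=\delta/(2L)$, a bad index satisfies
$$\sum_i\Pr(\beta_{ij}>t)\ge\frac{\delta-tL}{L^2}=\frac{\delta}{2L^2},\qquad\max_i\Pr(\beta_{ij}>t)\le\frac{\varepsilon_n}{t}.$$
Let $N=\lceil(b+1)/t\rceil$ and $\gamma=\delta/(4L^2N)$. For large $n$, we can form $N$ disjoint groups of indices $i$ such that these probabilities sum to between $\gamma$ and $2\gamma$ in each group. With probability at least $(1-e^{-\gamma})^N$, every group contains an $i$ with $\beta_{ij}>t$. On that event, $\psi_j^*A\psi_j\ge b+1$.

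On the other hand, (13) gives
$$\sum_j\Pr(\psi_j^*A\psi_j\ge b+1)\le\sum_j\mathrm E\,\psi_j^*(A-b)_+\psi_j\le\mathrm E\operatorname{tr}(A-b)_+=o(n).$$
So there are $o(n)$ bad indices, each contributing at most $L^2$. The sum in the lemma is at most $\delta n+o(n)$, and $\delta$ is arbitrary. ∎

### 6.3. Derive three resolvent identities

Identify a family $\omega=(\omega_j)_{j\le n}$ of random scalars with a diagonal matrix. For such a family and a deterministic matrix $B$, define
$$\Phi(\omega)=\sum_j\mathrm E(\omega_jx_jx_j^*),\qquad\Phi^*(B)=(x_j^*Bx_j)_{j\le n}.$$
By (14) and Cauchy–Schwarz, both maps have norm at most $L$ for each of the norms $\operatorname{ess\,sup}\|\cdot\|$, $\mathrm E\|\cdot\|_1$ and $(\mathrm E\|\cdot\|_F^2)^{1/2}$.

Write $B\approx B'$ if $\mathrm E\|B-B'\|_1=o(n)$. For uniformly bounded matrices, this is equivalent to $\mathrm E\|B-B'\|_F^2=o(n)$.

Fix $\lambda>b$ and $\zeta=\lambda+i\tau$ with $\tau>0$. Let $G=(\zeta-A)^{-1}$, and let $G_j$ and $G_{ij}$ be the resolvents with the indicated columns deleted. Put $q_j=\zeta\{(\zeta-X^*X)^{-1}\}_{jj}$. The Sherman–Morrison formula gives
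$$q_j=\frac1{1-x_j^*G_jx_j},\quad G-G_j=q_jG_jx_jx_j^*G_j,\quad Gx_j=q_jG_jx_j,\quad x_j^*G=q_jx_j^*G_j. \tag{15}$$
For fixed $\zeta$, the resolvents, $GX$, $q_j$ and $1/q_j$ are all uniformly bounded. We claim that
$$q\{1-\Phi^*(\mathrm EG)\}\approx1,\qquad\{\zeta-\Phi(q)\}\mathrm EG\approx I,\qquad\mathrm E\{G\Phi(q^2)G\}\approx\mathrm E(\zeta G^2-G). \tag{16}$$

**First identity.** Let $(x_i')$ be an independent copy of $(x_i)$. By (15), applied with column $j$ deleted,
$$|x_i'^*(G_j-G_{ij})x_j|=O(1)\,|x_i'^*G_{ij}x_i|\,|x_i^*G_{ij}x_j|.$$
For deterministic $y$, (14) gives $\mathrm E|x_i'^*y|^4\le L\varepsilon_n\|y\|^4$. The left side above therefore has $L^4$ norm at most $O(\varepsilon_n^{1/4})\|x_i^*G_{ij}x_j\|_{L^4}$. Since $x_i'^*G_{ij}x_j$ and $x_i^*G_{ij}x_j$ have the same law, for large $n$ we obtain
$$\sum_{i\ne j}\mathrm E|x_i^*G_{ij}x_j|^4\le16\sum_{i\ne j}\mathrm E|x_i'^*G_jx_j|^4=o(n).$$
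The last step is Lemma 3, applied conditionally on $X$. It applies because the vectors $G_jx_j$ are the columns of the bounded matrix $GX\operatorname{diag}(q)^{-1}$.

The Efron–Stein inequality, applied conditionally on $x_j$, now yields
$$\sum_j\mathrm E|x_j^*(G_j-\mathrm EG_j)x_j|^2\le O(1)\sum_{i\ne j}\mathrm E\big(|x_j^*G_{ij}x_i|^2|x_i^*G_{ij}x_j|^2\big)=o(n).$$
Also $\|\mathrm EG-\mathrm EG_j\|_1=O(1)$, so $\mathrm E|x_j^*(\mathrm EG-\mathrm EG_j)x_j|=O(\varepsilon_n)$. Hence $1/q\approx1-\Phi^*(\mathrm EG)$, which gives the first identity.

**Second and third identities.** We have $|1/q_j|\ge\tau/|\zeta|$. Extend $x\mapsto1/x$ from $|x|\ge\tau/|\zeta|$ to a bounded Lipschitz function on $\mathbb C$, and let $\omega_j$ be its value at $1-x_j^*(\mathrm EG)x_j$. Then $\omega\approx q$, and $\omega_j$ depends only on $x_j$. Uniformly over deterministic contractions $B$,
$$\begin{aligned}
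\mathrm E\operatorname{tr}(BGAG)&=\sum_j\mathrm E\,q_j^2x_j^*G_jBG_jx_j\\
&=\sum_j\operatorname{tr}\{\mathrm E(G_jBG_j)\,\mathrm E(\omega_j^2x_jx_j^*)\}+o(n)\\
&=\operatorname{tr}\{\mathrm E(GBG)\,\Phi(q^2)\}+o(n).
\end{aligned}$$
The last step uses $\|GBG-G_jBG_j\|_1=O(1)$ and $\|\mathrm E(\omega_j^2x_jx_j^*)\|=O(\varepsilon_n)$. In the same way,
$$\mathrm E\operatorname{tr}(BAG)=\sum_j\mathrm E\,q_jx_j^*G_jBx_j=\operatorname{tr}\{B\,\Phi(q)\,\mathrm EG\}+o(n).$$
Since $AG=\zeta G-I$, duality gives the remaining two identities.

**Passage to the real axis.** The matrix $A$ may have outliers near $\lambda$, so we clip its spectrum. Define
$$f(x)=\frac1{\lambda-\min(x,b)},\qquad F=f(A),\qquad M=\mathrm EF,\qquad p_j=\lambda f(X^*X)_{jj},\qquad S=\Phi(p^2).$$
Call a matrix depending on $n$ and on small $\tau$ *negligible* if it is a sum of two terms:

- one has norm $O(\tau)$, uniformly in $n$;
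- the other, for each fixed $\tau$, is uniformly bounded and $\approx0$.

We have $(\zeta-x)^{-1}-f(x)=O(\tau)$ on $[0,b+\tau]$, and the expected number of eigenvalues above $b+\tau$ is $o(n)$. Thus $G-F$ and $q-p$ are negligible.

Negligibility is preserved by sums, products, expectations, $\Phi$ and $\Phi^*$, and by multiplication with matrices bounded uniformly in $n$ and $\tau$. Replacing $(\zeta,G,q)$ by $(\lambda,F,p)$ in (16) therefore introduces errors of expected trace norm $O(\tau)n+o(n)$. The new expressions do not depend on $\tau$, so
$$p\{1-\Phi^*(M)\}\approx1,\qquad\{\lambda-\Phi(p)\}M\approx I,\qquad\mathrm E(FSF)\approx\lambda\,\mathrm EF^2-M. \tag{17}$$

### 6.4. Write $\Delta$ as a sum of squares

On deterministic Hermitian matrices, define
$$\langle B,B'\rangle=d^{-1}\mathrm E\operatorname{tr}(FBFB').$$
This is an inner product because $F\succ0$. Let $[B]^2=d^{-1}\min_\alpha\mathrm E\|B-\alpha I\|_F^2$, where $\alpha$ ranges over deterministic scalars. This notation also applies to families of scalars.

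Convergence of $\mu_n$ and the third identity in (17) give
$$\langle I,I\rangle\to\frac{1+m+\xi}{\lambda^2},\qquad\langle S,I\rangle\to\frac\xi\lambda,\qquad\langle S,S\rangle=\xi-d^{-1}\operatorname{tr}(MS)+o(1).$$
Since $\sum_jp_j=\lambda\operatorname{tr}F+n-d$, the mean $\bar p=n^{-1}\sum_j\mathrm Ep_j$ tends to $1+m/c$. The first identity in (17) then gives
$$\frac1d\operatorname{tr}(MS)=\frac1d\sum_j\mathrm E\,p_j^2x_j^*Mx_j=\frac1d\sum_j\mathrm E(p_j^2-p_j)+o(1)=m\Big(1+\frac mc\Big)+[p]^2+o(1).$$
Combining these relations,
$$[p]^2+\min_\alpha\langle S-\alpha I,S-\alpha I\rangle\ \longrightarrow\ \xi-\frac{\xi^2}{1+m+\xi}-m\Big(1+\frac mc\Big)=\frac{\Delta}{c(1+m+\xi)}. \tag{18}$$
The left side is nonnegative. This proves $\Delta\ge0$ under (I).

### 6.5. Compare the squares with the heteroscedasticity

Let $\ell=(\|x_j\|^2)_j$ and $h_n^\circ=[C]^2+[\ell]^2$. Then $h_n\le(1+c)h_n^\circ+o(1)$. Conversely, the bounds (14) show that $h_n\to0$ implies $h_n^\circ\to0$.

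Take $\lambda\ge20b=10L$. Then $1\le p_j\le2$ and $\lambda^{-1}I\preceq F\preceq2\lambda^{-1}I$, so the left side of (18) is within a factor of four of $[p]^2+[S]^2/\lambda^2$. In the following estimates we omit additive $o(1)$ terms.

Comparing $p$ with $\bar p$ gives
$$\big|[S]-\bar p^2[C]\big|\le4L[p],\qquad[\Phi(p)]\le2[C]+L[p].$$
Let $\alpha=d^{-1}\operatorname{tr}\Phi(p)\le\lambda/2$. The second identity in (17) reads $(\lambda-\alpha)M\approx I+\{\Phi(p)-\alpha\}M$, so
$$L[M]\le4L\lambda^{-2}[\Phi(p)]\le[C]/\lambda+[p]/25.$$
Let $\bar M=d^{-1}\operatorname{tr}M\in[1/\lambda,2/\lambda]$. The first identity reads $1-1/p\approx\bar M\ell+\Phi^*(M-\bar MI)$. Together with $1\le p_j\le2$, this gives
$$\big|[1/p]-\bar M[\ell]\big|\le L[M],\qquad[p]/4\le[1/p]\le[p].$$
These estimates imply
$$\frac{[C]}\lambda\le\frac{[S]}\lambda+[p],\qquad\frac{[\ell]}\lambda\le2[p]+\frac{[C]}\lambda,\qquad\frac{[p]}5\le\frac{2[\ell]+[C]}\lambda,\qquad\frac{[S]}\lambda\le\frac{4[C]}\lambda+[p].$$
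Hence $[p]^2+[S]^2/\lambda^2$ and $h_n^\circ/\lambda^2$ are comparable up to absolute constants. Since $1\le1+m+\xi\le4$, equation (18) proves the remaining assertions under (I).

### 6.6. Treat correlated Gaussian noise

We now reuse the letters $G,F,M,S$ for matrices of order $n+d$. Let $\mathcal S(B)=\sum_lH_lBH_l$. By (14), this map has norm at most $L$ in the operator, trace and Frobenius norms. Its squared Hilbert–Schmidt norm as a linear map is
$$\sum_{l,l'}(\operatorname{tr}H_lH_{l'})^2\le\varepsilon_n\,\mathrm E\operatorname{tr}H^2.$$

**Resolvent identities.** Put $z=\sqrt\lambda$, $\zeta=z+i\tau$ and $G=(\zeta-H)^{-1}$. Gaussian integration by parts gives
$$\mathrm E[\{\zeta-\mathcal S(G)\}G]=I,\qquad\mathrm E[G\{\zeta-2\mathcal S(G)\}G]=\mathrm EG.$$
The Poincaré inequality gives
$$\mathrm E\|\mathcal S(G-\mathrm EG)\|_F^2\le\sum_l\mathrm E\|\mathcal S(GH_lG)\|_F^2\le\varepsilon_n^2\tau^{-4}\,\mathrm E\operatorname{tr}H^2=o(n),$$
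so we may replace $\mathcal S(G)$ by $\mathcal S(\mathrm EG)$.

Let $T$ be $H$ with its eigenvalues clipped to $[-\sqrt b,\sqrt b]$. Set $F=(z-T)^{-1}\succ0$, $M=\mathrm EF$ and $S=\mathcal S(M)$. The matrix $G-F$ is negligible, so the passage to the real axis in Section 6.3 gives
$$(z-S)M\approx I,\qquad\mathrm E\{F(z-2S)F\}\approx M. \tag{19}$$

Let $P_+$ and $P_-$ project onto the first $d$ and last $n$ coordinates, and let $J=P_+-P_-$. From $JTJ=-T$ we get $2zFJF=FJ+JF$. Since $H$ and $-H$ have the same law, $M$ commutes with $J$, and so $z\,\mathrm E(FJF)=MJ$. With $B_\pm=zP_\pm-S$, the second identity in (19) now gives
$$\mathrm E(FB_\pm F)\approx MP_\pm. \tag{20}$$

**A Gram determinant.** Use the inner product of Section 6.4 with the present $F$. Convergence of $\mu_n$ gives
$$\frac zd\operatorname{tr}(MP_+)\to1+m,\qquad\frac zd\operatorname{tr}(MP_-)\to c+m,\qquad\langle zI,zI\rangle\to1+c+2m+4\xi.$$
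The first identity in (19) then gives $d^{-1}\operatorname{tr}(MP_\pm S)\to m$. By (20) and the relation $zI=B_++B_-+2S$, the Gram matrix of $(B_+,B_-,S)$ converges to
$$\begin{pmatrix}1&-m&m\\-m&c&m\\m&m&\xi-m\end{pmatrix}.$$
The determinant of this matrix is exactly $\Delta$, so $\Delta\ge0$.

**Comparison with $h_n$.** Let $[B]$ now denote $d^{-1/2}$ times the Frobenius distance from $B$ to $\operatorname{Span}\{P_+,P_-\}$, and let $\bar B$ be the nearest point. Put $h_n^\circ=[\mathrm EH^2]^2$. As before, $h_n\le(1+c)h_n^\circ+o(1)$, and $h_n\to0$ implies $h_n^\circ\to0$.

Since $m\le b/(\lambda-b)$, we can choose $\Lambda\ge20$, depending only on $c$, such that $m^2\le c/2$ for $\lambda\ge\Lambda b$. For such $\lambda$, we have $(2z)^{-1}I\preceq F\preceq2z^{-1}I$ and $\|S\|\le z/2$.

By (19), $(z-\bar S)M\approx I+(S-\bar S)M$, so $[M]\le4[S]/\lambda+o(1)$. Therefore
$$\big|[S]-[\mathcal S(\bar M)]\big|\le L[M]\le\tfrac25[S]+o(1).$$
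The matrix $\mathcal S(\bar M)$ is block diagonal. Its blocks are $\mathrm EXX^*$ and $\mathrm EX^*X$, each multiplied by a scalar in $[1/(2z),2/z]$. Thus $[S]^2$ is comparable to $h_n^\circ/\lambda$, up to absolute constants and $o(1)$ terms.

If $h=0$, then $B_+,B_-,S$ lie asymptotically in a two-dimensional space, and $\Delta=0$. In general, put
$$S'=S-\alpha_+B_+-\alpha_-B_-,\qquad\alpha_+=\frac{m(c+m)}{c-m^2},\qquad\alpha_-=\frac{m(1+m)}{c-m^2}.$$
The Schur complement formula gives $\langle S',S'\rangle\to\Delta/(c-m^2)$. On the other hand,
$$\langle S',S'\rangle\ge\frac{[S']^2}{4\lambda}=\frac{(1+\alpha_++\alpha_-)^2[S]^2}{4\lambda}\ge\frac{[S]^2}{4\lambda}.$$
Hence $\Delta\ge\kappa_1h/\lambda^2$ for some $\kappa_1>0$ depending only on $c$. ∎

## 7. Discussion and extensions

The optimism of the average noise variance, found in [11] for spherical noise, is a general property of PCA. Under (I) or (G), either the noise overwhelms the retained components, or each signal component performs no better than under white noise with an effective variance at least $\bar\sigma^2$. The examples in Section 3 show that the assumptions cannot simply be removed.

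Several questions remain. The penalty has the optimal order, but we have not determined the best constant $\kappa$. Our statements hold in probability, and almost sure versions would need stronger control of the noise power than (1) provides. We have also kept the signal rank fixed and the aspect ratio in $(0,\infty)$. For signals whose rank is proportional to the dimension, Lemma 1 no longer applies, and we do not know whether white noise remains the most favorable.
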